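# The Robin $p$-Laplacian as $p\to1$: entropy selection and the local rate of blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u_p$ solve $-\Delta_pu_p=f$ with an inhomogeneous Robin condition. Della Pietra, Oliva and Segura de León showed that a number $M$ decides whether subsequences of $u_p$ vanish, stay finite or blow up as $p\to1$. We prove that the whole family $M^{-1/(p-1)}u_p$ converges strongly in $W^{1,1}$ to the unique minimiser of an entropy. For nonnegative data we also determine the local exponential rate: $u_p^{p-1}$ converges to the unique solution of a boundary value problem for $-\operatorname{div}(w\,Dw/|Dw|)=f$. For data that change sign, a rate exists along subsequences and has supremum norm $M$, but it can depend on the subsequence.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded connected open set with Lipschitz boundary. Let $f\in L^{N,\infty}(\Omega)$ and $g,\lambda\in L^\infty(\partial\Omega)$, with $\lambda\ge0$, $\lambda\not\equiv0$ and $(f,g)\neq(0,0)$. For $1<p\le2$, let $u_p\in W^{1,p}(\Omega)$ be the weak solution of
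$$
-\Delta_pu_p=f\ \text{ in }\Omega,\qquad |\nabla u_p|^{p-2}\nabla u_p\cdot\nu+\lambda|u_p|^{p-2}u_p=g\ \text{ on }\partial\Omega. \tag{1}
$$
Boundary integrals are taken with respect to $\mathcal H^{N-1}$. For $v\in W^{1,1}(\Omega)$ put
$$
F(v)=\int_\Omega fv+\int_{\partial\Omega}gv,\qquad \|v\|_\lambda=\int_\Omega|\nabla v|+\int_{\partial\Omega}\lambda|v|,\qquad M=\sup_{v\ne0}\frac{F(v)}{\|v\|_\lambda}.
$$
The norm $\|\cdot\|_\lambda$ is equivalent to the usual norm of $W^{1,1}(\Omega)$, and $0<M<\infty$.

### Known results

The main theorem of Della Pietra, Oliva and Segura de León [DOS, Theorem 3.1] states that, **up to subsequences**:

- if $M<1$, then $u_p\to0$ a.e.;
- if $M=1$, then $u_p$ converges a.e. to some finite function (their proof gives weak-\* convergence in $BV$);
- if $M>1$, then $|u_p|$ blows up on a set of positive measure, either in $\Omega$ or on $\partial\Omega$.

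For $M\le1$ they also show that the limit solves a $1$-Laplace problem with a relaxed boundary condition, provided $\partial\Omega\in C^1$ or $|g|\le\lambda$. I know of no sharper result for (1).

The Dirichlet and Neumann counterparts are in [K, CT, MST, MRST]. For the Dirichlet problem with $f\equiv1$, Bueno and Ercole [BE] proved that $\|u_p\|_{L^1}^{p-1}$ and $\|u_p\|_{L^\infty}^{p-1}$ tend to the reciprocal of the Cheeger constant. These results do not select the critical limit, and they do not give the rate of $u_p$ as a function of $x$.

### New results

Let $\Phi(t)=t\log t-t$, with $\Phi(0)=0$, and define
$$
K=\{v\in W^{1,1}(\Omega):F(v)=M\|v\|_\lambda\},\qquad \mathcal E(v)=\int_\Omega\Phi(|\nabla v|)+\int_{\partial\Omega}\lambda\,\Phi(|v|).
$$

**Theorem 1 (leading term).** *The functional $\mathcal E$ has a unique minimiser $v_*$ on $K$. It is bounded, and*
$$
M^{-1/(p-1)}u_p\to v_*\quad\text{strongly in }W^{1,1}(\Omega)\text{ as }p\to1.
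$$
*Moreover, $v_*\ne0$ if and only if $K$ contains a nonzero $v$ with $\mathcal E(v)<\infty$.*

*In particular, if $M=1$, the whole family $u_p$ converges to $v_*$ in $W^{1,1}(\Omega)$. In that case $v_*$ solves the $1$-Laplace problem with the unrelaxed Robin condition: there is a field $z$ with*
$$
|z|\le1,\qquad -\operatorname{div}z=f,\qquad z\cdot\nabla v_*=|\nabla v_*|,\qquad g-[z,\nu]\in\lambda\operatorname{sign}(v_*).
$$

Here $[z,\nu]$ is the weak normal trace and $\operatorname{sign}(0)=[-1,1]$.

The local rate is described by
$$w_p=|u_p|^{p-2}u_p.$$

**Theorem 2 (local rate, arbitrary data).** *Every sequence $p\to1$ has a subsequence along which $w_p\to w$ a.e. and in $L^r(\Omega)$ for all $r<\infty$. Every such limit satisfies $w|w|\in BV(\Omega)$ and*
$$\|w\|_{L^\infty(\Omega)}=M.$$
*Consequently, for all $0<t<M$ and $1\le r\le\infty$,*
$$
\liminf_{p\to1}\big|\{x\in\Omega:|u_p(x)|>t^{1/(p-1)}\}\big|>0,\qquad \lim_{p\to1}\|u_p\|_{L^r(\Omega)}^{p-1}=M. \tag{2}
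$$

So when $M>1$, blow-up always occurs on a set of positive Lebesgue measure. This removes the alternative in [DOS].

For $f,g\ge0$ we identify $w$ as the solution of
$$
-\operatorname{div}\Big(w\frac{Dw}{|Dw|}\Big)=f\ \text{ in }\Omega,\qquad w\frac{Dw}{|Dw|}\cdot\nu=\max\{g-\lambda w,\,-w\}\ \text{ on }\partial\Omega. \tag{3}
$$
A *solution* of (3) is a bounded function $w\ge0$ such that $w^2\in BV(\Omega)$ has no jump part and, for some $\sigma\in L^\infty(\Omega;\mathbb R^N)$,
$$
|\sigma|\le w,\qquad-\operatorname{div}\sigma=f,\qquad(\sigma,Dw^2)=w|Dw^2|,\qquad[\sigma,\nu]=\max\{g-\lambda w,-w\}.
$$
The pairing is recalled in §5. The trace of $w$ means the square root of the trace of $w^2$.

**Theorem 3 (local rate, nonnegative data).** *Let $f,g\ge0$. Then (3) has exactly one solution $w$. It satisfies $0<w\le M$ a.e. and $\log w\in BV(\Omega)$, and the whole family converges:*
$$u_p^{p-1}\to w\quad\text{in }L^r(\Omega)\text{ for all }r<\infty.$$
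*In particular, $u_p\to+\infty$ in measure on $\{w>1\}$ and $u_p\to0$ in measure on $\{w<1\}$.*

*The same holds for the solutions of $-\Delta_pu_p=f$ in $W_0^{1,p}(\Omega)$, where $0\le f\not\equiv0$. Their limit $w$ is the solution of (3) with $\lambda\equiv1$ and $g\equiv0$.*

The sign assumption cannot be dropped. In §8 we give a bounded $f$ for which, on a fixed open set, $u_p$ tends to $+\infty$, to $-\infty$ and to $0$ along three different sequences.

When $M>1$, Theorem 3 does not decide the limit of $u_p$ on $\{w=1\}$. Multiplying the data by $t>0$ multiplies $w$ by $t$, so this set is null for all but countably many multiples of the data.

### Related work and sources of ideas

Selection by $t\log t$ goes back to the "natural best $L^1$-approximation" of Landers and Rogge [LR]. Here the competitors need not lie in any $W^{1,p}$ with $p>1$, and we handle this by Lipschitz truncation.

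Equation (3) is the transparent media equation. Giacomelli, Moll and Petitta [GMP] studied it with an added absorption term, and the absence of jumps is known from their work. Balducci, Oliva, Petitta and Stapenhorst [BOPS] proved existence for the Dirichlet problem by a different regularisation; see also [MOP] for related equations. The introduction of [BOPS] records the earlier observation that the operator is the *formal* limit of $\Delta_p(w^{1/(p-1)})$. Theorem 3 proves convergence of the solutions.

Where $f=0$, the function $-\log w$ solves the level-set equation of inverse mean curvature flow, and our substitution is Moser's [Mo]. The condition $[\sigma,\nu]=-w$ corresponds to Xu's outer obstacle condition [X]. Our uniqueness proof adapts the strict supersolution argument of Huisken and Ilmanen [HI, Theorem 2.2] to $BV$ solutions with sources and a Robin condition.

## 2. Notation and a uniform bound

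Write $\varepsilon=p-1$ and $p'=p/\varepsilon$, and let $T_k$ be truncation at $\pm k$. Constants $C$ do not depend on $p$.

Let $\mu$ be the finite measure on $\overline\Omega$ equal to Lebesgue measure in $\Omega$ and to $\lambda\mathcal H^{N-1}$ on $\partial\Omega$. Put $\Lambda=\mu(\overline\Omega)$. Let $Av$ equal $\nabla v$ in $\Omega$ and the trace of $v$ on $\partial\Omega$. Then $\|v\|_\lambda=\int|Av|\,d\mu$. The function $u_p$ minimises $\frac1p\int|Av|^p\,d\mu-F(v)$, and
$$
\int|Au_p|^{p-2}Au_p\cdot A\varphi\,d\mu=F(\varphi)\qquad\text{for all }\varphi\in W^{1,p}(\Omega). \tag{4}
$$
Dividing the data by $M$ replaces $u_p$ by $M^{-1/\varepsilon}u_p$ and leaves $K$ unchanged.

**Lemma 4.** $\|u_p\|_{L^\infty(\Omega)}\le C(\Omega,\lambda)\,M^{1/\varepsilon}$.

*Proof.* We may assume $M=1$. By Young's inequality $a\le a^p/p+1/p'$, for $0\le a\in L^p(\mu)$,
$$
\int_Ua^p\,d\mu\le\int_Ua\,d\mu\quad\Longrightarrow\quad\int_Ua\,d\mu\le\mu(U). \tag{5}
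$$
Testing (4) with $u_p$ therefore gives $\|u_p\|_\lambda\le\Lambda$. Hence there is $k_0\ge1$, independent of $p$, such that $m(k):=|\{|u_p|>k\}|\le|\Omega|/2$ for $k\ge k_0$.

For such $k$, test with $G=u_p-T_ku_p$:
$$
\int_\Omega|\nabla G|^p+\int_{\partial\Omega}\lambda|u_p|^\varepsilon|G|=F(G)\le\int_\Omega|\nabla G|+\int_{\partial\Omega}\lambda|G|.
$$
Since $|u_p|\ge1$ where $G\ne0$, the boundary terms can be dropped. Then (5) gives $\int_\Omega|\nabla G|\le m(k)$.

As $G$ vanishes on at least half of $\Omega$, the Hölder and Sobolev–Poincaré inequalities give
$$y(k):=\int_\Omega(|u_p|-k)^+\le C\,m(k)^{1+1/N}.$$
Since $y'=-m$ a.e., we get $(y^{1/(N+1)})'\le-1/C$ as long as $y>0$. Also $y(k_0)\le C$. So $y$ vanishes at a level bounded independently of $p$. ∎

## 3. Proof of Theorem 1

We may assume $M=1$.

**Step 1: the cone $K$.** By the Hahn–Banach theorem there is $\zeta\in L^\infty(\mu)$ with $|\zeta|\le1$ and $F(v)=\int\zeta\cdot Av\,d\mu$ for all $v\in W^{1,1}(\Omega)$. Put
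$$\delta(v)=\|v\|_\lambda-F(v)=\int\big(|Av|-\zeta\cdot Av\big)\,d\mu.$$
The integrand is nonnegative. The functional $\delta$ is convex, Lipschitz and positively homogeneous, so $K=\{\delta=0\}$ is a convex cone.

From $\big|\xi-|\xi|\zeta\big|^2\le2|\xi|(|\xi|-\zeta\cdot\xi)$ and Cauchy–Schwarz,
$$
\int\big|Av-|Av|\zeta\big|\,d\mu\le\big(2\|v\|_\lambda\,\delta(v)\big)^{1/2}. \tag{6}
$$
Thus for $v\in K$ we have $|Av|=\zeta\cdot Av$ and $Av=|Av|\zeta$. The map $v\mapsto|Av|$ is therefore affine and injective on $K$. Since $\Phi$ is strictly convex, $\Phi\ge-1$ and $\mathcal E(0)=0$, there is at most one minimiser of $\mathcal E$ on $K$.

**Step 2: the rescaled energy.** Let $\Phi_p(t)=(t^p/p-t)/\varepsilon$. Then $u_p$ minimises over $W^{1,p}(\Omega)$ the functional
$$
J_p(v)=\frac1\varepsilon\Big(\frac1p\int|Av|^p\,d\mu-F(v)\Big)=\int\Phi_p(|Av|)\,d\mu+\frac{\delta(v)}\varepsilon.
$$
The number $\Phi_p(t)$ is a difference quotient of the convex function $r\mapsto t^r/r$, whose derivative at $r=1$ is $\Phi(t)$. Hence
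$$
-1\le\Phi(t)\le\Phi_p(t)\le t^p\log^+t,\qquad \Phi_p\to\Phi\ \text{ locally uniformly on }[0,\infty). \tag{7}
$$
In particular,
$$
\mathcal E(u_p)+\delta(u_p)/\varepsilon\le J_p(u_p)\le J_p(0)=0,\qquad\text{so}\quad\delta(u_p)\le\varepsilon\Lambda. \tag{8}
$$

**Step 3: the upper bound.** We claim that
$$
\limsup_{p\to1}J_p(u_p)\le\mathcal E(v)\qquad\text{for every }v\in K. \tag{9}
$$
Suppose $\mathcal E(v)<\infty$. Since $\delta(v)=\delta(T_kv)+\delta(v-T_kv)$, we have $T_kv\in K$. Also $\mathcal E(T_kv)\to\mathcal E(v)$ by dominated convergence. So we may assume that $v$ is bounded.

Use a partition of unity and bi-Lipschitz reflections to extend $v$ to a compactly supported $V\in W^{1,1}(\mathbb R^N)$. The extension satisfies $|V|\le k$ for some $k$, and $|\nabla V|\log^+|\nabla V|\in L^1$. Consequently
$$
\omega(L):=\int_{\{|\nabla V|>L/2\}}|\nabla V|=o(1/\log L)\qquad\text{as }L\to\infty.
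$$

We use the standard Lipschitz truncation [EG, §6.6.3]. Let $O_L$ be the set where the Hardy–Littlewood maximal function of $|\nabla V|$ exceeds $L$. Then $|O_L|\le C\omega(L)/L$, and there is a $CL$-Lipschitz function $V_L$ with $V_L=V$ and $\nabla V_L=\nabla V$ a.e. outside $O_L$. Truncating, we may assume $|V_L|\le k$. For $L\ge1$,
$$
\|V_L-v\|_{W^{1,1}(\Omega)}\le CL|O_L|+\omega(L)\le C\omega(L).
$$

Choose $L=e^{1/\varepsilon}$. Then $\delta(V_L)/\varepsilon\le C\omega(L)\log L\to0$. For $t\le CL$ the factor $t^\varepsilon$ is bounded, so (7) gives $|\Phi_p(t)|\le C(1+t\log^+t)$. We split $\int\Phi_p(|AV_L|)\,d\mu$ into three parts.

- On $\Omega\cap O_L$, the integral is at most $CL\log L\,|O_L|$ in absolute value, and this tends to $0$.
- On $\Omega\setminus O_L$, it tends to $\int_\Omega\Phi(|\nabla v|)$ by dominated convergence, because the sets $O_L$ decrease to a null set.
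- On $\partial\Omega$, it tends to $\int_{\partial\Omega}\lambda\Phi(|v|)$, because $|V_L|\le k$ and $V_L\to v$ in $L^1(\partial\Omega)$.

Thus $J_p(u_p)\le J_p(V_L)\to\mathcal E(v)$, which proves (9).

**Step 4: weak convergence.** By (8) and the superlinear growth of $\Phi$, the family $Au_p$ is uniformly integrable. The map $A$ is an isometry onto a closed subspace of $L^1(\mu)$. By the Dunford–Pettis theorem, every sequence $p\to1$ therefore has a subsequence with $u_p\rightharpoonup v$ weakly in $W^{1,1}(\Omega)$.

By (8) and weak lower semicontinuity, $\delta(v)=0$. Also $|Au_p|-\zeta\cdot Au_p\to0$ in $L^1(\mu)$. Hence
$$a_p:=|Au_p|\rightharpoonup\zeta\cdot Av=|Av|=:a\qquad\text{weakly in }L^1(\mu).$$
Convexity of $\Phi$, together with (8) and (9), gives
$$\mathcal E(v)\le\liminf\mathcal E(u_p)\le\limsup\mathcal E(u_p)\le\inf_K\mathcal E.$$
So $v$ is the unique minimiser $v_*$. It follows that the whole family converges weakly and that $\mathcal E(u_p)\to\mathcal E(v_*)$.

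**Step 5: strong convergence.** Since $\Phi''(t)=1/t$,
$$
\int\frac{(a_p-a)^2}{8(a_p+a)}\,d\mu\le\frac{\mathcal E(u_p)+\mathcal E(v_*)}2-\int\Phi\Big(\frac{a_p+a}2\Big)d\mu,
$$
with the convention $0/0=0$. By weak lower semicontinuity, the right side has upper limit at most $0$. Cauchy–Schwarz then gives $a_p\to a$ in $L^1(\mu)$. By (6) and (8),
$$Au_p-Av_*=(Au_p-a_p\zeta)+(a_p-a)\zeta\to0\quad\text{in }L^1(\mu).$$

**Step 6: the remaining assertions.** Lemma 4 shows that $v_*$ is bounded.

If $0\ne v\in K$ has finite entropy, then $\mathcal E(tv)=t\mathcal E(v)+t\log t\,\|v\|_\lambda<0$ for small $t>0$, so $v_*\neq0$. For the converse, take $v=v_*$.

Finally, write $\zeta=z$ in $\Omega$ and $\zeta=\beta$ on $\partial\Omega$. The representation of $F$ says that $-\operatorname{div}z=f$ and $[z,\nu]+\lambda\beta=g$. The identity $\zeta\cdot Av_*=|Av_*|$ says that $z\cdot\nabla v_*=|\nabla v_*|$, and that $\beta\in\operatorname{sign}(v_*)$ where $\lambda>0$. ∎

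## 4. Proof of Theorem 2

Put $\sigma_p=|\nabla u_p|^{p-2}\nabla u_p$. On $\partial\Omega$, define $w_p$ using the trace of $u_p$. By Lemma 4, $|w_p|\le C^\varepsilon M$ in $\Omega$ and on $\partial\Omega$.

Let $\mathcal T$ be the set of nondecreasing $h\in C^1(\mathbb R)$ that vanish near $0$. For $h\in\mathcal T$ write
$$H(t)=\int_0^t|s|h'(s)\,ds.$$
Both $h(w_p)$ and $H(w_p)$ are $C^1$ functions of the bounded function $u_p$, so they lie in $W^{1,p}(\Omega)$.

**Step 1: compactness.** Where $u_p\ne0$, put $\rho=|\nabla u_p|/|u_p|$. Then
$$\sigma_p\cdot\nabla h(w_p)=\varepsilon h'(w_p)w_p^2\rho^p,\qquad|\nabla H(w_p)|=\varepsilon h'(w_p)w_p^2\rho.$$
Since $\rho\le\rho^p+1$,
$$
|\nabla H(w_p)|\le\sigma_p\cdot\nabla h(w_p)+\varepsilon h'(w_p)w_p^2\qquad\text{a.e. in }\Omega. \tag{10}
$$

Choose $h_j\in\mathcal T$ with $h_j'\le1$ and $h_j'(t)=1$ for $|t|\ge1/j$. Test (4) with $h_j(w_p)$ and drop the nonnegative term containing $\lambda$. By (10), $\int_\Omega|\nabla H_j(w_p)|\le C$ uniformly in $j$ and $p$.

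Letting $j\to\infty$ shows that $w_p|w_p|$ is bounded in $BV(\Omega)$. This gives the asserted compactness. Every limit $w$ satisfies $w|w|\in BV(\Omega)$ and $|w|\le M$.

**Step 2: the limit flux.** Fix a sequence along which $w_p\to w$ a.e. For $t>0$, test (4) with $T_ku_p$, where $k=t^{1/\varepsilon}$. This gives
$$
\int_{\{|w_p|<t\}}|\sigma_p|^{p'}\le Ct^{1/\varepsilon},\qquad\text{that is,}\qquad\|\sigma_p\chi_{\{|w_p|<t\}}\|_{L^{p'}}\le C^{1/p'}t^{1/p}. \tag{11}
$$
Taking $t$ large shows that $\sigma_p$ is bounded in $L^2$. Pass to a subsequence such that $\sigma_p\rightharpoonup\sigma$ in $L^2(\Omega)$ and $w_p\rightharpoonup b$ weakly-\* in $L^\infty(\partial\Omega)$.

If $U\subset\{|w|<t\}$ is measurable, then $\sigma_p\chi_{\{|w_p|<t\}}\rightharpoonup\sigma$ in $L^1(U)$. So (11) and Hölder's inequality give $\int_U|\sigma|\le t|U|$. Letting $t$ range over the positive rationals, we obtain
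$$|\sigma|\le|w|\quad\text{a.e. in }\Omega. \tag{12}$$

Passing to the limit in (4) for smooth $\varphi$, and then using density,
$$
\int_\Omega\sigma\cdot\nabla\varphi+\int_{\partial\Omega}\lambda b\varphi=F(\varphi)\qquad\text{for all }\varphi\in W^{1,1}(\Omega). \tag{13}
$$
For $h\in\mathcal T$ and bounded $\varphi\ge0$, monotonicity of $h$ gives
$$
\liminf\int_{\partial\Omega}\lambda\varphi\,(w_p-b)h(w_p)\ge\lim\int_{\partial\Omega}\lambda\varphi\,(w_p-b)h(b)=0. \tag{14}
$$

**Step 3: $\|w\|_\infty=M$.** Let $t>s:=\|w\|_{L^\infty(\Omega)}$. Let $h$ be the odd function with $h(r)=((r-t)^+)^2$ for $r\ge0$. Then $|\nabla H(w_p)|\ge t|\nabla h(w_p)|$. Subtract (13) from (4), with $\varphi=h(w_p)$, and use (10) and (12):
$$
(t-s)\int_\Omega|\nabla h(w_p)|\le\int_\Omega(\sigma_p-\sigma)\cdot\nabla h(w_p)+C\varepsilon=-\int_{\partial\Omega}\lambda(w_p-b)h(w_p)+C\varepsilon.
$$
By (14), the left side tends to $0$. Also $h(w_p)\to h(w)=0$ in $L^1(\Omega)$. So $h(w_p)\to0$ in $W^{1,1}(\Omega)$, and hence in $L^1(\partial\Omega)$. This implies $|b|\le t$.

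Now (13) gives $F(\varphi)\le t\|\varphi\|_\lambda$ for all $\varphi$, so $M\le t$. Letting $t\downarrow s$ proves $s=M$.

If the first assertion of (2) failed, some subsequential limit would satisfy $|w|\le t<M$, which is impossible. The second assertion follows from the first and Lemma 4. ∎

## 5. Tools from $BV$ theory

Let $\sigma\in L^\infty(\Omega;\mathbb R^N)$ satisfy $-\operatorname{div}\sigma=f\in L^1(\Omega)$, and let $v\in BV(\Omega)\cap L^\infty(\Omega)$. Anzellotti [An] showed that
$$\langle(\sigma,Dv),\varphi\rangle=\int_\Omega fv\varphi-\int_\Omega v\,\sigma\cdot\nabla\varphi,\qquad\varphi\in C^1_c(\Omega),$$
defines a finite measure, equal to $\sigma\cdot\nabla v\,dx$ when $v\in W^{1,1}$. He also showed that there is a normal trace $[\sigma,\nu]\in L^\infty(\partial\Omega)$ with
$$
\int_\Omega(\sigma,Dv)=\int_\Omega fv+\int_{\partial\Omega}[\sigma,\nu]\,v. \tag{15}
$$

Let $w\ge0$ be bounded, with $w^2\in BV(\Omega)$. At $\mathcal H^{N-1}$-a.e. point, $w$ has either an approximate limit or two one-sided approximate limits [AFP, §3.7]. Let $w^*$ denote the approximate limit in the first case and the mean of the two limits in the second.

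**Lemma 5.** *Let $\sigma$ and $w$ be as above, with $|\sigma|\le w$.*

(a) *Let $m$ be a finite positive measure on $\Omega$ that vanishes on $\mathcal H^{N-1}$-null sets. There is a field $\hat\sigma$ with $|\hat\sigma|\le w^*$ $m$-a.e. such that $(\sigma,Dv)=\hat\sigma\cdot Dv$ for every bounded $v\in BV(\Omega)$ with $|Dv|\ll m$.*

(b) *On $\partial\Omega$ we have $|[\sigma,\nu]|\le\tau$ a.e., where $\tau$ is the trace of $w$.*

*Proof.* (a) Extend $\sigma$ and $w$ by zero, and let $\varrho_j$ be radial mollifiers. Let $\hat\sigma$ be a weak-\* limit in $L^\infty(m)$ of a subsequence of $\sigma*\varrho_j$. We have $|\sigma*\varrho_j|\le w*\varrho_j\to w^*$ $m$-a.e., so $|\hat\sigma|\le w^*$.

For $\varphi\in C_c^1(\Omega)$ and large $j$,
$$\int_\Omega\varphi\,(\sigma*\varrho_j)\cdot Dv=\int_\Omega(f*\varrho_j)v\varphi-\int_\Omega v\,(\sigma*\varrho_j)\cdot\nabla\varphi.$$
Let $j\to\infty$.

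(b) Work in a chart where $\Omega=\{x_N>\psi(x')\}$, and let $\varphi\in C^1_c$ be supported in the chart. Apply (15) to $v=\varphi\,(1-(x_N-\psi(x'))/r)^+$. As $r\to0$,
$$
\Big|\int_{\partial\Omega}[\sigma,\nu]\varphi\Big|\le\frac1r\int_0^r\!\!\int(|\varphi|w)(x',\psi(x')+s)\sqrt{1+|\nabla\psi|^2}\,dx'\,ds+o(1).
$$
By the trace theorem for $w^2$, the right side tends to $\int_{\partial\Omega}|\varphi|\tau$. ∎

The next lemma plays the role of the semicontinuity theorem of Modica used in [DOS]. The uniform bound on the functions is what allows a Lipschitz boundary.

**Lemma 6.** *If $V_j\in BV(\Omega)$ are uniformly bounded and $V_j\to0$ in $L^1(\Omega)$, then*
$$\limsup_j\Big(\int_{\partial\Omega}|V_j|-|DV_j|(\Omega)\Big)\le0.$$

*Proof.* Given $\eta>0$, choose $Y\in C_c^1(\mathbb R^N;\mathbb R^N)$ with $|Y|\le1$ and $\int_{\partial\Omega}|Y-\nu|\le\eta$. The divergence theorem for $|V_j|Y$ gives
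$$
\int_{\partial\Omega}|V_j|\le\eta\|V_j\|_\infty+|DV_j|(\Omega)+\|\operatorname{div}Y\|_\infty\|V_j\|_{L^1(\Omega)}.
$$
Let $j\to\infty$ and then $\eta\to0$. ∎

## 6. Every limit solves (3)

Let $f,g\ge0$. Testing (4) with $\min\{u_p,0\}$ shows that $u_p\ge0$. Take a subsequence and limits $w,\sigma,b$ as in §4, and let $\tau$ be the trace of $w$. By (12), (13) and Lemma 5(b),
$$|\sigma|\le w,\qquad-\operatorname{div}\sigma=f,\qquad\gamma:=[\sigma,\nu]=g-\lambda b,\qquad|\gamma|\le\tau.$$

Let $h\in\mathcal T$ and $0\le\varphi\in C^1(\mathbb R^N)$. The functions $h(w)$ and $H(w)$ are $C^1$ functions of $w^2$, so they lie in $BV(\Omega)$. Test (4) with $\varphi h(w_p)$ and write $\lambda w_p-g=\lambda(w_p-b)-\gamma$. Using (10), (14) and then (15), we obtain
$$
\begin{aligned}
\limsup\Big(\int_\Omega\varphi|\nabla H(w_p)|-\int_{\partial\Omega}\varphi\gamma h(w_p)\Big)
&\le\int_\Omega f\varphi h(w)-\int_\Omega h(w)\,\sigma\cdot\nabla\varphi\\
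&=\int_\Omega\varphi\,(\sigma,Dh(w))-\int_{\partial\Omega}\varphi\gamma h(\tau).
\end{aligned} \tag{16}
$$

**The interior condition.** Take $\varphi$ with compact support in $\Omega$. By lower semicontinuity, the left side of (16) is at least $\int_\Omega\varphi|DH(w)|$. Choose $h(t)=((t-1/j)^+)^2$ and let $j\to\infty$ in the first line of (16). Using lower semicontinuity again, and then Lemma 5(a), we get
$$
\tfrac23|Dw^3|\le(\sigma,Dw^2)\le w^*|Dw^2|\qquad\text{as measures}. \tag{17}
$$

At $\mathcal H^{N-1}$-a.e. jump point, with one-sided values $\alpha>\beta\ge0$ of $w$, this says
$$\tfrac23(\alpha^3-\beta^3)\le\tfrac12(\alpha+\beta)(\alpha^2-\beta^2).$$
That inequality is equivalent to $(\alpha-\beta)^3\le0$, which is false. So $w^2$ has no jump part. The chain rule now gives $\frac23|Dw^3|=w|Dw^2|$, and (17) becomes $(\sigma,Dw^2)=w|Dw^2|$.

**The boundary condition.** On $\partial\Omega$ define
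$$
Q_p=|H(w_p)-H(\tau)|-\gamma\big(h(w_p)-h(\tau)\big)=
\begin{cases}\int_\tau^{w_p}(r-\gamma)h'(r)\,dr,&w_p\ge\tau,\\[1mm] \int_{w_p}^\tau(r+\gamma)h'(r)\,dr,&w_p\le\tau.\end{cases}
$$
Apply Lemma 6 to $\varphi\,(H(w_p)-H(w))$ and combine it with (16):
$$\limsup\int_{\partial\Omega}\varphi Q_p\le\int_\Omega\varphi|DH(w)|+\int_\Omega\varphi\,(\sigma,Dh(w)).$$

Replace $\varphi$ by $\varphi\chi_j$, where the $\chi_j$ are smooth, take values in $[0,1]$, equal $1$ on $\partial\Omega$ and tend to $0$ pointwise in $\Omega$. The left side is unchanged and the right side tends to $0$. Since the $Q_p$ are uniformly bounded, approximation in $L^1(\partial\Omega)$ gives
$$
\limsup\int_UQ_p\le0\qquad\text{for every measurable }U\subset\partial\Omega\text{ and every }h\in\mathcal T. \tag{18}
$$

We apply (18) twice.

First, let $t>0$, $U=\{\tau<t\}$ and $h(r)=((r-t)^+)^2$. On $U$ we have $\gamma<t$, so $Q_p\ge\frac23((w_p-t)^+)^3$. By (18), $b\le t$ on $U$. Taking all rational $t$ gives $b\le\tau$ a.e.

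Second, let $0<t<t'$ and $U=\{-\gamma<t,\ \tau>t'\}$, and choose $h\in\mathcal T$ with $h'(r)=(r-t)^+(t'-r)^+$. On $U$,
$$Q_p\ge\int_{\min\{w_p,t'\}}^{t'}(r-t)h'(r)\,dr.$$
The right side is a nonnegative, nonincreasing function of $w_p$, and it is positive for $w_p<t'$. By (18), $(t'-w_p)^+\to0$ in measure on $U$. So $b\ge t'$ on $U$.

On the set $\{\gamma>-\tau\}$ we have $\tau>\max\{0,-\gamma\}$, because $|\gamma|\le\tau$. Taking all rational $t,t'$ therefore gives $b\ge\tau$, and hence $b=\tau$, a.e. on this set.

We have shown that $\gamma=g-\lambda b\ge g-\lambda\tau$, with equality wherever $\gamma>-\tau$. Since also $\gamma\ge-\tau$, we conclude that $\gamma=\max\{g-\lambda\tau,-\tau\}$. Thus $w$ solves (3).

## 7. Uniqueness and the proof of Theorem 3

Let $w_1,w_2$ be solutions of (3), with fields $\sigma_1,\sigma_2$. Put
$$B(t)=\min\{\lambda t-g,\ t\}.$$
This function is nondecreasing in $t$, and $[\sigma_i,\nu]=-B(w_i)$.

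Let $m=|Dw_1^2|+|Dw_2^2|$, and let $\mathcal A$ be the set of bounded $v\in BV(\Omega)$ with $|Dv|\ll m$. Functions in $\mathcal A$ have no jump part, and we identify them with their approximate limits. The class $\mathcal A$ is closed under products and under composition with Lipschitz functions of one variable. The usual product and chain rules hold in it [AFP, Theorems 3.96 and 3.99]. Let $\hat\sigma_i$ be given by Lemma 5(a).

**Step 1: the logarithmic equation.** Fix $s>0$ and put
$$y_i=\max\{w_i,s\},\qquad a_i=\log y_i,\qquad z_i=\hat\sigma_i/y_i.$$
Then $a_i\in\mathcal A$ and $Da_i=\chi_{\{w_i>s\}}Dw_i^2/(2w_i^2)$. Hence $|z_i|\le1$ and $z_i\cdot Da_i=|Da_i|$. For $\varphi\in\mathcal A$, formula (15) with $v=\varphi/y_i$ reads
$$
\int_\Omega z_i\cdot D\varphi-\int_\Omega\varphi|Da_i|-\int_\Omega\frac{f\varphi}{y_i}+\int_{\partial\Omega}\frac{B(w_i)\varphi}{y_i}=0. \tag{19}
$$

**Step 2: the test functions.** Fix $\theta\in(0,1)$ and $R\ge\|y_2\|_\infty$. Define
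$$\psi=a_1-\theta a_2-(1-\theta)\log R,\qquad S=\operatorname{ess\,sup}\psi.$$
Note that $\psi\le a_1-a_2$. We claim that $S\le0$.

Suppose $S>0$. Choose $\kappa$ with $1<2\kappa<1/\theta$. Then choose $\eta\in(0,S)$ so small that
$$2\kappa-1-\kappa\eta>0,\qquad1+\kappa\eta<e^{S-\eta}.$$
Put
$$\xi=(\psi-S+\eta)^+,\qquad\varphi=\xi+\kappa\xi^2.$$
Then $0\le\xi\le\eta$ and $\operatorname{ess\,sup}\xi=\eta$. Where $\xi>0$, both in $\Omega$ and on $\partial\Omega$, we have $y_1/y_2>e^{S-\eta}>1+\kappa\eta$. Therefore
$$
y_1=w_1,\qquad\varphi>\xi,\qquad\varphi/y_1<\xi/y_2\qquad\text{on }\{\xi>0\}. \tag{20}
$$

Use $\varphi$ in (19) for $i=1$, use $\xi$ for $i=2$, and subtract. We get $I_1+I_2+I_3=0$, where
$$
I_1=\int_\Omega\Big[(1+2\kappa\xi)\,z_1\cdot D\xi-z_2\cdot D\xi-\varphi|Da_1|+\xi|Da_2|\Big],
$$
$$
I_2=\int_\Omega f\Big(\frac\xi{y_2}-\frac\varphi{y_1}\Big),\qquad I_3=\int_{\partial\Omega}\Big(\frac{B(w_1)\varphi}{y_1}-\frac{B(w_2)\xi}{y_2}\Big).
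$$

**Step 3: each term is nonnegative.** Since $D\xi=\chi_{\{\xi>0\}}(Da_1-\theta Da_2)$,
$$z_1\cdot D\xi\ \ge\ \chi_{\{\xi>0\}}\big(|Da_1|-\theta|Da_2|\big)\ \ge\ z_2\cdot D\xi.$$
It follows that
$$
I_1\ge(2\kappa-1-\kappa\eta)\int_\Omega\xi|Da_1|+(1-2\kappa\theta)\int_\Omega\xi|Da_2|, \tag{21}
$$
and both coefficients are positive.

By (20) and $f\ge0$, we have $I_2\ge0$.

By (20) and $g\ge0$, on $\partial\Omega\cap\{\xi>0\}$ we have
$$
\frac{B(w_1)\varphi}{y_1}=\min\Big\{\lambda\varphi-\frac{g\varphi}{y_1},\,\varphi\Big\}\ge\min\Big\{\lambda\xi-\frac{g\xi}{y_2},\,\xi\Big\}=\frac{B(y_2)\xi}{y_2}\ge\frac{B(w_2)\xi}{y_2}.
$$
The first inequality is strict where $\lambda>0$. In particular $I_3\ge0$.

**Step 4: conclusion of uniqueness.** All three terms must vanish. By (21), $D\xi=0$. Since $\Omega$ is connected, $\xi\equiv\eta>0$. But then $I_3>0$, because $\lambda\not\equiv0$. This contradiction proves $S\le0$, that is,
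$$\max\{w_1,s\}\le\max\{w_2,s\}^\theta R^{1-\theta}.$$
Let $\theta\to1$ and then $s\to0$ to obtain $w_1\le w_2$. By symmetry, $w_1=w_2$.

**Convergence.** By Theorem 2 and §6, every sequence $p\to1$ has a subsequence along which $w_p$ converges to a solution of (3). So a solution $w$ exists. By uniqueness the whole family converges to it, and $\|w\|_\infty=M$. The assertions about $u_p=w_p^{1/\varepsilon}$ follow.

**Positivity.** Take $\varphi=1$ in (19). This gives
$$\int_\Omega|D\log\max\{w,s\}|\le\int_{\partial\Omega}\min\{\lambda,1\}.$$
For $0<s\le M$, the functions $\log\max\{w,s\}$ are uniformly bounded on $\{w>M/2\}$, which has positive measure. By Poincaré's inequality they are bounded in $BV(\Omega)$. Letting $s\to0$ gives $\log w\in BV(\Omega)$. In particular $w>0$ a.e.

**The Dirichlet problem.** Now let $u_p\in W_0^{1,p}(\Omega)$ solve $-\Delta_pu_p=f\ge0$. By weak comparison, $u_p$ lies between $0$ and the Robin solution with $\lambda\equiv1$ and $g\equiv0$. So $w_p$ is uniformly bounded.

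The functions $\varphi h(w_p)$ and $T_ku_p$ have zero trace and are admissible test functions. The arguments of §4 therefore give compactness, (12) and $-\operatorname{div}\sigma=f$.

With $\gamma=[\sigma,\nu]$, inequality (16) still holds, since $h(w_p)=0$ on $\partial\Omega$. Hence (17) and (18) hold too. As $w_p=0$ on $\partial\Omega$, the second application of (18) shows that $\{\gamma>-\tau\}$ is null. So $\gamma=-\tau$, and $w$ solves (3) with $\lambda\equiv1$ and $g\equiv0$. Uniqueness completes the proof of Theorem 3. ∎

## 8. Examples

**Radial data.** Let $\Omega=B_R$, let $f\ge0$ be radial, and let $\lambda>0$ and $g\ge0$ be constants. Put
$$Q(r)=r^{1-N}\int_0^rf(s)s^{N-1}\,ds,\qquad b_0=\frac{Q(R)+g}\lambda.$$
Then $u_p(r)=b_0^{1/\varepsilon}+\int_r^RQ^{1/\varepsilon}\,ds$. Hence $M=\max\{b_0,\sup Q\}$ and
$$
w(r)=\max\Big\{b_0,\ \max_{[r,R]}Q\Big\},\qquad v_*(r)=\mathbf 1_{\{b_0=M\}}+\big|\{s\in[r,R]:Q(s)=M\}\big|.
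$$

For instance, take $f=cN\chi_{B_1}$, $g=0$, $\lambda\ge1$ and $1<c<R^{N-1}$. Then $w=c\min\{1,|x|^{1-N}\}$. The solutions blow up for $|x|<c^{1/(N-1)}$ and tend to zero for $|x|>c^{1/(N-1)}$. The rate is nonconstant in both regions.

**The sign assumption in Theorem 3 cannot be dropped.** Let $\Omega=(0,5)\times(0,1)^{N-1}$ and $g=0$. Let $\lambda=1$ on the face $\{x_1=0\}$ and $\lambda=0$ elsewhere. Define
$$X(t)=3+\int_t^1\Big(1-\tfrac12\sin\log\log\tfrac1r\Big)dr,\qquad0\le t\le1.$$
This is a decreasing bi-Lipschitz map onto $[3,X(0)]$, and $X(0)\le9/2$. Define a Lipschitz function $q:[0,5]\to[-1,1]$ by
$$
q(x)=x\ \text{ on }[0,1],\qquad q(x)=2-x\ \text{ on }[1,3],\qquad q(X(t))=-t,\qquad q=0\ \text{ on }[X(0),5].
$$

Take $f(x)=-2q'(x_1)\in L^\infty(\Omega)$. The function
$$u_p(x)=2^{1/\varepsilon}\int_0^{x_1}|q|^{1/\varepsilon-1}q\,ds$$
has flux $2q(x_1)e_1$, whose normal component vanishes on $\partial\Omega$. It also vanishes where $\lambda>0$. So it solves (1).

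Since $1/\varepsilon+1=p'$, for $x_1>9/2$ we find
$$
2^{-1/\varepsilon}u_p=\frac12\int_0^1t^{1/\varepsilon}\sin\log\log\tfrac1t\,dt=\frac12\operatorname{Im}\int_0^\infty e^{-p's}s^{i}\,ds=\frac{|\Gamma(1+i)|}{2p'}\sin\big(\arg\Gamma(1+i)-\log p'\big).
$$
As $p\to1$, the sine takes each of the values $1$, $-1$ and $0$ infinitely often. Along the three corresponding sequences, on $\{x_1>9/2\}$, the solution $u_p$ tends to $+\infty$, $-\infty$ and $0$, while $w_p$ tends to $2$, $-2$ and $0$. Thus subsequences are necessary in Theorem 2, and for sign-changing data the blow-up set itself can depend on the subsequence.
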